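\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Runc}{\mathcal{R}^{(i)}_{\mathrm{unc}}}
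\newcommand{\Rsep}{\mathcal{R}^{(i)}_{\mathrm{sep}}}
\newcommand{\Rout}{\mathcal{R}^{(o)}}

\begin{document}

\title{A Short Proof of the Source-Channel Secrecy Bounds\\
for the Shannon Cipher System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under list secrecy, a wiretapper wins if one of its $2^{mR_L}$ guesses is close
to the source. For the Shannon cipher system with a noisy wiretap channel, Yu,
Li and Li gave two inner bounds and an outer bound on the admissible region of
key rate, list rate and the two distortions. We give a short, self-contained
proof of their theorem. For separate coding, a pointwise bound and one maximal
inequality reduce secrecy to a single number attached to the channel code, a
truncated maximal leakage. This number is suitably bounded for every
superposition codebook. For the outer bound, the wiretapper fills its list with
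independent simulations of the legitimate user. The proof needs no information
spectrum quantities, optimistic source coding, soft covering, or analysis of the
wiretapper's posterior. The exact regions for degraded channels, lossless
communication below capacity, and Gaussian communication are also recovered.
\end{abstract}

\section{Introduction}

In Shannon's cipher system \cite{Shannon}, a shared key protects a source from a
wiretapper. When the key is too short for perfect secrecy, one needs a measure
of partial secrecy. Yamamoto \cite{Yamamoto} used the distortion of the
wiretapper's best estimate. Schieler and Cuff \cite{SC} let the wiretapper
output exponentially many estimates, scored it by the best one, and found the
admissible region for a noiseless channel.

Yu, Li and Li \cite{YLL} treated noisy wiretap channels. Their main theorem
\cite[Thm.~3]{YLL} gives an inner bound from uncoded transmission, an inner
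bound from separate coding, and an outer bound. Their converse passes through
the henchman problem and an optimistic source coding theorem to an information
spectrum formula, which is then single-letterized. Their separate scheme
cascades a likelihood encoder, a one-time pad and a binned superposition code.
Its analysis moves to an idealized distribution by soft covering, shows by two
doubly exponential estimates that the wiretapper's posterior is nearly uniform,
and controls the lists by a third such estimate.

Several related problems have been studied. Permutation schemes for list secrecy
appear in \cite{YLL2}. For a noiseless channel and a single guess, Weinberger
and Merhav \cite{WM} and Issa and Wagner \cite{IW} found the exponent of the
wiretapper's success probability by the method of types. We know of no proof of
\cite[Thm.~3]{YLL} other than the original one.

In this paper we prove that theorem, stated as Theorem~\ref{thm:lossy} below,
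from two observations. The first is that the shape of the wiretapper's posterior
does not matter. Let $w_j(\bz)$ be the probability that channel message $j$
produces the wiretapped sequence $\bz$, with atypical outcomes discarded. With
an ordinary typicality encoder, the success probability of the best list can be
bounded in terms of $\sum_{\bz}\max_j w_j(\bz)$, and this sum has a
deterministic bound. The second is that the same kind of sum drives the
converse: it bounds the number of times the wiretapper must simulate the
legitimate user before one simulation succeeds.

Much is borrowed. Key-indexed source codebooks appear in \cite{SC,IW}. The two
estimates \eqref{eq:xi}, and their use in an exponential moment, are due to
Schieler and Cuff \cite{SC}. The two-layer channel code is that of Csisz\'ar and
K\"orner \cite{CK}. Without truncation, $\log\sum_{\bz}\max_j w_j(\bz)$ is the
maximal leakage of Issa, Wagner and Kamath \cite{IWK}. Our attack implements a
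strategy described informally in \cite[Sec.~IV]{YLL}, using randomized guessing
as in \cite{MC}. Comparison with a channel that generates $Y$ from $Z$ is used
in \cite{HTW}. The proof of the uncoded bound and the single-letterization in
the lossless converse were already short, and we follow \cite{YLL,CK} there.

Section~\ref{sec:prelim} gives the tools and the model.
Sections~\ref{sec:lossless}, \ref{sec:lossy} and \ref{sec:gauss} treat lossless,
lossy and Gaussian communication, and Section~\ref{sec:end} concludes. The proof
of the main theorem is contained in Sections~\ref{sec:prelim} and
\ref{sec:lossy} and Appendices~\ref{app:outer} and \ref{app:inner}.

\section{Problem Formulation and Preliminaries}\label{sec:prelim}

\subsection{Notation and Preliminaries}

Alphabets are finite except in the Gaussian case, and $\log$ has base 2.
Boldface letters are sequences, and $W^l$ is the $l$-fold memoryless extension
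of $W$. The empirical quantities $\hat H$ and $\hat I$ are computed from the
joint type of their arguments. A pair of sequences is $\delta$-typical for $P$
if its joint type $\hat P$ satisfies $|\hat P-P|\le\delta P$ entrywise. The next
three lemmas are standard tools; for the method of the third, see
\cite[Sec.~2.5]{BLM}.

\begin{lem}[Types]\label{lem:types}
For any sequence $\bc$ of length $l$, any real $r$ and any channels $W_{B|C}$
and $W_{B|AC}$,
\begin{align}
\max_{\ba}\sum_{\bb}W_{B|C}^l(\bb|\bc)\,1\{\hat I(\ba;\bb|\bc)\ge r\}
 &\le 2^{-lr+o(l)},\label{eq:T1}\\
\sum_{\bb}\max_{\ba}W_{B|AC}^l(\bb|\ba,\bc)\,1\{\hat I(\ba;\bb|\bc)\le r\}
 &\le 2^{lr+o(l)},\label{eq:T2}
\end{align}
where $o(l)$ depends only on $l$ and the alphabet sizes.
\end{lem}
\begin{IEEEproof}
Every channel satisfies $W^l(\bb|\bc)\le2^{-l\hat H(\bb|\bc)}$, with equality
when $W$ is the conditional type of $\bb$ given $\bc$. There are polynomially
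many conditional types, so $\sum_{\bb}2^{-l\hat H(\bb|\bc)}\le2^{o(l)}$. Both
facts also hold with $(\ba,\bc)$ in place of $\bc$. As
$\hat I(\ba;\bb|\bc)=\hat H(\bb|\bc)-\hat H(\bb|\ba,\bc)$, the summand in
\eqref{eq:T1} is at most $2^{-lr}2^{-l\hat H(\bb|\ba,\bc)}$, and the summand in
\eqref{eq:T2} is at most $2^{lr}2^{-l\hat H(\bb|\bc)}$.
\end{IEEEproof}

\begin{lem}[Sampling]\label{lem:sample}
Suppose that $(C,B)\in\mathcal G$ on an event $\cA$, and that
$\Pb[B\in\cdot\,,\cA\,|\,C=c]\le\lambda q(\cdot|c)$ for probability
distributions $q(\cdot|c)$. If $B_1,\dots,B_M$ are i.i.d.\ $q(\cdot|C)$ given
$C$, then
\[
\Pb[(C,B_i)\in\mathcal G\text{ for some }i]\ge(1-e^{-M/\lambda})\Pb[\cA].
\]
\end{lem}
\begin{IEEEproof}
Condition on $C=c$ and put $x=\Pb[\cA|C=c]$. Each trial succeeds with
probability at least $x/\lambda$. So some trial succeeds with probability at
least $1-e^{-Mx/\lambda}$, which is at least $(1-e^{-M/\lambda})x$ by concavity.
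\end{IEEEproof}

\begin{lem}[Maximal Inequality]\label{lem:max}
For each $t$ in a finite set $\mathcal F$, let $\Sigma_t$ be a sum of
independent $[0,b]$-valued random variables, with $\E\Sigma_t\le\mu$. Then
$\E\max_t\Sigma_t\le2\mu+b\ln|\mathcal F|$.
\end{lem}
\begin{IEEEproof}
We may take $b=1$. Since $e^x\le1+2x$ on $[0,1]$, independence gives
$\E e^{\Sigma_t}\le e^{2\mu}$. By Jensen's inequality,
$\E\max_t\Sigma_t\le\ln\sum_t\E e^{\Sigma_t}\le2\mu+\ln|\mathcal F|$.
\end{IEEEproof}

\subsection{List Secrecy}

The source $\bS=S^m$ is i.i.d.\ $P_S$, where $P_S$ has full support. A
memoryless channel $P_{YZ|X}$ is used $n=\lfloor\gamma m\rfloor$ times, with
$\gamma>0$ fixed. A code of key rate $R_K\ge0$ consists of a key $K$, a
stochastic encoder $P_{\bX|\bS K}$ and a decoder $\hat\bS=\psi(\bY,K)$. The key
is independent of $\bS$ and uniform on a set $\cK$ with $|\cK|\le2^{mR_K}$. The
wiretapper knows the code and outputs a list
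$\mathcal L(\bZ)\subseteq\check{\mathcal S}^m$.

The distortion measures $d_B(s,\hat s)$ and $d_E(s,\check s)$ are nonnegative,
and extend to sequences by averaging. To cover the erasure distortion of
\cite[Ex.~1]{YLL} we allow the value $\infty$, provided that
$d_B(\cdot,\hat s_0)$ is finite for some letter $\hat s_0$. For a given code,
put
\[
p_B(D)=\Pb[d_B(\bS,\hat\bS)>D],\qquad
p_E(R,D)=\max_{\mathcal L:\,|\mathcal L(\cdot)|\le2^{mR}}
\Pb[d_E(\bS,\bt)\le D\text{ for some }\bt\in\mathcal L(\bZ)].
\]

\begin{defn}\label{def:region}
A tuple $(R_K,R_L,D_B,D_E)$ is achievable if there are codes of key rate $R_K$,
one for each $m$, with $p_B(D_B)\to0$ and $p_E(R_L,D_E)\to0$. The admissible
region $\cR$ is the closure of the set of achievable tuples.
\end{defn}

This is the region of \cite[Defs.~2 and 3]{YLL}. There the distortion levels
have an arbitrarily small slack, the list rate is a limit superior, and the key
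has exactly $2^{mR_K}$ values. The closure absorbs these differences. (A key of
slightly larger rate, reduced modulo $|\cK|$, is uniform up to vanishing total
variation.) For $R_L<0$ the lists are empty, so in $\cR$ the value $R_L=0$
imposes no secrecy constraint.

For any tuple in $\cR$, a diagonal choice gives codes along an increasing
sequence of blocklengths such that
\begin{equation}\label{eq:diag}
\log|\cK|\le mR_K+o(m),\quad p_B(D')\to0,\quad p_E(R,D)\to0
\qquad\text{for all }D'>D_B,\ R<R_L,\ D<D_E.
\end{equation}

For side information $C$, the conditional rate-distortion function is
\[
R_{S|C}(D)=\inf\{I(S;\check S|C):\ P_{\check S|SC},\ \E d_E(S,\check S)<D\},
\qquad\inf\emptyset=\infty,
\]
and $R_S(D)$ is the case of constant $C$.

\begin{rem}
By convexity, the strict inequality gives the usual function except at
$D_{E,\min}=\E\min_{\check s}d_E(S,\check s)$, where it gives $\infty$. Any
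outer bound must be read this way at that point. Indeed, for $D<D_{E,\min}$ the
law of large numbers gives $p_E(R,D)\to0$ for every $R$ and all codes, so the
closed set $\cR$ does not restrict $R_L$ at $D_E=D_{E,\min}$.
\end{rem}

\begin{lem}\label{lem:cont}
Let $D<D_E$ and $r<R_{S|C}(D_E)$. Then $I_Q(S;\check S|C)\ge r$ for every
distribution $Q_{SC\check S}$ such that $\E_Qd_E\le D$ and $Q_{SC}$ is close
enough to $P_{SC}$.
\end{lem}
\begin{IEEEproof}
The set $\{Q:\E_Qd_E\le D\}$ is compact. A limit of counterexamples would have
marginal $P_{SC}$, distortion below $D_E$ and conditional mutual information at
most $r$, contrary to $r<R_{S|C}(D_E)$.
\end{IEEEproof}

\section{Lossless Communication}\label{sec:lossless}

Here $p_B$ is replaced by $\Pb[\hat\bS\ne\bS]$. Let $C_B=\max_{P_X}I(X;Y)$, and
for $R\le C_B$ let
\[
\Gamma_1(R)=\max\bigl\{I(V;Y|U)-I(V;Z|U):\ U\to V\to X\to YZ,\
I(V;Y)\ge R,\ I(U;Y)\le I(U;Z)\bigr\}.
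\]

\begin{thm}[{Lossless Communication \cite[Thm.~2]{YLL}}]\label{thm:lossless}
If $\gamma C_B<H(S)$, no tuple is admissible. If $\gamma C_B>H(S)$ and
$D_E>D_{E,\min}$, then $(R_K,R_L,D_E)$ is admissible if and only if
\[
R_L\le\min\{R_K+\gamma\Gamma_1(H(S)/\gamma),\ R_S(D_E)\}.
\]
\end{thm}

The proof is in Appendix~\ref{app:lossless}.

\begin{rem}
The statement in \cite{YLL} includes $\gamma C_B=H(S)$, but there lossless
communication can be impossible. Take a biased binary source, a noiseless binary
channel and $\gamma=H(S)$. For each key at most $2^{mH(S)}$ sequences can be
decoded, and by the central limit theorem their probability is at most
$1/2+o(1)$. The lossy theorem below has no such exception.
\end{rem}

\section{Lossy Communication}\label{sec:lossy}

Let $\Runc$ be the set of tuples for which some code of key rate $R_K$, of any
blocklength $m$, satisfies
\begin{equation}\label{eq:unc}
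D_B\ge\E d_B(S^m,\hat S^m),\qquad R_L\le\tfrac1mR_{S^m|Z^n}(D_E).
\end{equation}
Let $\Rsep$ be the set of tuples for which some $P_{\hat S|S}$ satisfies
$I(S;\hat S)\le\gamma C_B$, $\E d_B(S,\hat S)\le D_B$ and
\[
R_L\le\min\bigl\{R_K+\gamma\Gamma_1\bigl(I(S;\hat S)/\gamma\bigr)
+R_{S|\hat S}(D_E),\ R_S(D_E)\bigr\}.
\]
Define $\Rout$ in the same way, with $\Gamma_1$ replaced by
\[
\Gamma_2(R)=\min_{Q_{YZ|X}}\ \max_{P_X:\,I(X;Y)\ge R}I_Q(X;Y|Z),
\]
where $Q_{YZ|X}$ ranges over the couplings of $P_{Y|X}$ and $P_{Z|X}$.

\begin{thm}[{Lossy Communication \cite[Thm.~3]{YLL}}]\label{thm:lossy}
$\Runc\cup\Rsep\subseteq\cR\subseteq\Rout$.
\end{thm}
\begin{IEEEproof}
Appendix~\ref{app:outer} shows $\cR\subseteq\Rout$, and
Appendix~\ref{app:inner} shows $\Rsep\subseteq\cR$.

For $\Runc$, take a code satisfying \eqref{eq:unc}, and fix $D<D_E$ and
$mR<r<R_{S^m|Z^n}(D_E)$. Use the code $l$ times with independent keys, and
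regard its blocks as letters. By the law of large numbers, $p_B(D')\to0$ for
every $D'>D_B$. Given $\bZ=\bz$, the source has law $P^l_{S^m|Z^n}(\cdot|\bz)$.
For small $\delta$, Lemma~\ref{lem:cont} gives $\hat I(\bt;\bs|\bz)\ge r$
whenever $(\bs,\bz)$ is $\delta$-typical and $d_E(\bs,\bt)\le D$. By
\eqref{eq:T1} and a union bound over the list,
\[
p_E(R,D)\le\Pb[(\bS,\bZ)\text{ is not $\delta$-typical}]+2^{lmR-lr+o(l)}\to0 .
\]
For a blocklength not divisible by $m$, reproduce the leftover source symbols as
$\hat s_0$. Spare channel uses always carry a constant. This costs $o(1)$ in $R$
and in the distortion levels. Since $\cR$ is closed, $\Runc\subseteq\cR$.
\end{IEEEproof}

\begin{thm}[{Degraded Wiretap Channel \cite[Thm.~4]{YLL}}]
If one of $P_{Y|X}$ and $P_{Z|X}$ is a stochastically degraded version of the
other, then $\cR=\Rsep=\Rout$.
\end{thm}
\begin{IEEEproof}
It suffices to show $\Gamma_2\le\Gamma_1$. A coupling with $X\to Y\to Z$ has
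$I(X;Y|Z)=I(X;Y)-I(X;Z)$, which is the objective of $\Gamma_1$ for constant $U$
and $V=X$. A coupling with $X\to Z\to Y$ has $I(X;Y|Z)=0$, which is the
objective for $U=V=X$.
\end{IEEEproof}

\section{Gaussian Communication}\label{sec:gauss}

Let $S\sim\mathcal N(0,N_S)$, with squared error for both distortions. The
outputs $Y$ and $Z$ are $X$ plus Gaussian noise of variance $N_B$ and $N_E$,
respectively. Codes must satisfy $\Pb[\|\bX\|^2>n(P+\delta)]\to0$ for every
$\delta>0$. The parameters $N_S,N_B,N_E,P$ are positive. Put
$C_B=\frac12\log(1+P/N_B)$, $C_E=\frac12\log(1+P/N_E)$ and
$\log^+=\max\{\log,0\}$.

\begin{thm}[{Gaussian Communication \cite[Thm.~5]{YLL}}]\label{thm:gauss}
Let $\Gamma=\max\{C_B-C_E,0\}$. A tuple with $D_E>0$ is admissible if and only
if $D_B\ge N_S2^{-2\gamma C_B}$ and
\[
R_L\le\min\Bigl\{R_K+\gamma\Gamma+\tfrac12\log^+\tfrac{D_B}{D_E},\
\tfrac12\log^+\tfrac{N_S}{D_E}\Bigr\}.
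\]
\end{thm}

The proof, in Appendix~\ref{app:gauss}, uses volumes of balls in place of types.
It avoids the $\mathsf d$-tilted information and the discretization of the
channel output used in \cite{YLL}.

\section{Concluding Remarks}\label{sec:end}

The separate-coding bound and the outer bound both rest on \eqref{eq:T2}.
Applied to $Z$ given $(U,V)$, it limits what the wiretapper learns. Applied to
$Y$ given $(X,Z)$, it limits the cost of simulating the legitimate user. We have
not narrowed the gap between the bounds, and the admissible region for a general
wiretap channel is not determined here.

\appendices

\section{Proof of Theorem~\ref{thm:lossless}}\label{app:lossless}

Write $\Gamma=I(V;Y|U)-I(V;Z|U)$. We use two facts about $\Gamma_1$.
\begin{enumerate}
\item The constraint $I(U;Y)\le I(U;Z)$ is redundant. If it fails, replacing $U$
by a constant increases $\Gamma$ by $I(U;Y)-I(U;Z)$.
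\item Suppose that with probability $\theta$ we switch to $U=V=X$ with a
capacity-achieving input, and record the switch in $U$ and $V$. Then $\Gamma$
becomes $(1-\theta)\Gamma$, and $I(V;Y)$ becomes at least
$(1-\theta)I(V;Y)+\theta C_B$.
\end{enumerate}

\emph{Converse.} Take codes as in \eqref{eq:diag}, with
$\Pb[\hat\bS\ne\bS]\to0$. Let $T$ be an independent uniform index in
$\{1,\dots,n\}$, and put $U=(K,Y^{T-1},Z_{T+1}^n,T)$, $V=(U,\bS)$ and
$(X,Y,Z)=(X_T,Y_T,Z_T)$. Fano's inequality and the Csisz\'ar sum identity
\cite{CK}, in the form $I(\bS;\bY|K)-I(\bS;\bZ|K)=n\Gamma$, give
\begin{align*}
mH(S)&\le I(\bS;\bY|K)+o(m)\le nI(V;Y)+o(m),\\
H(\bS|\bZ)&\le\log|\cK|+H(\bS|\bZ,K)-H(\bS|\bY,K)+o(m)\le mR_K+n\Gamma+o(m).
\end{align*}
The first line forces $\gamma C_B\ge H(S)$. If $\gamma C_B>H(S)$, the two facts
with a suitable $\theta=o(1)$ give $\Gamma\le\Gamma_1(H(S)/\gamma)+o(1)$.

Let $R>R_K+\gamma\Gamma_1(H(S)/\gamma)$. At most $2^{mR}$ sequences satisfy
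$P_{\bS|\bZ}(\bs|\bZ)\ge2^{-mR}$. By Markov's inequality $\bS$ is among them
with probability at least $1-H(\bS|\bZ)/(mR)$, which is eventually bounded away
from zero. Listing their letterwise best reproductions shows that
$p_E(R,D)\not\to0$ for $D>D_{E,\min}$. Hence $R_L\le R$. The bound
$R_L\le R_S(D_E)$ is Step~4 of Appendix~\ref{app:outer}.

\emph{Achievability.} Take $(U,V,X)$ attaining $\Gamma_1(H(S)/\gamma)$ and use
the second fact to make $\gamma I(V;Y)>H(S)$. Apply
Proposition~\ref{prop:inner} below with $\hat S=S$, and let $\theta\to0$.
Typical pairs then have $\hat\bs=\bs$, so the codes in its proof are
lossless.\hfill$\blacksquare$

\section{Proof of the Outer Bound of Theorem~\ref{thm:lossy}}\label{app:outer}

Fix a tuple in $\cR$ and codes as in \eqref{eq:diag}. Call a sequence of events
\emph{non-negligible} if its probability does not tend to zero.

\emph{Step 1: Choice of distributions.} Let $\Theta$ be the pair formed by the
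joint type of $(\bS,\hat\bS)$ and the type of $\bX$. There is a pair
$(P_{S\hat S},P_X)$ such that $\{\Theta\in O\}$ is non-negligible for each of
its neighborhoods $O$. Otherwise, finitely many open sets of vanishing
probability would cover the compact space of all pairs. By the law of large
numbers the $S$-marginal is $P_S$. Also $\E d_B(S,\hat S)\le D_B$, because for
$D'>D_B$ the set of distributions with $\E d_B>D'$ is open and $p_B(D')\to0$.

Fix any coupling $Q_{YZ|X}$. We may assume that it is the actual channel, since
$p_B$, $p_E$ and the law of $\Theta$ depend only on the two marginal channels.
Below, single-letter quantities refer to $P_{S\hat S}$ and $P_XQ_{YZ|X}$.

When any random sequence, of type $\hat P$, enters a memoryless channel $W$, the
joint type of input and output is $\hat PW+o(1)$ in probability. This is
Chebyshev's inequality conditional on the input. By continuity of mutual
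information, for every $\epsilon>0$ the event $\cA_0$ that
\[
\hat I(\bS;\hat\bS)\ge I(S;\hat S)-\epsilon,\qquad
\hat I(\bX;\bY)\le I(X;Y)+\epsilon,\qquad
\hat I(\bX;\bY|\bZ)\le I_Q(X;Y|Z)+\epsilon
\]
is therefore non-negligible.

\emph{Step 2: The rate constraint.} Bound the average over the encoder's output
by a maximum, and apply Lemma~\ref{lem:types} with constant $\bc$:
\begin{align*}
\Pb[\cA_0]&\le\frac1{|\cK|}\sum_{k,\by}
\Bigl(\max_{\bx}P_{Y|X}^n(\by|\bx)1\{\hat I(\bx;\by)\le I(X;Y)+\epsilon\}\Bigr)
\Pb\bigl[\hat I(\bS;\psi(\by,k))\ge I(S;\hat S)-\epsilon\bigr]\\
&\le2^{n(I(X;Y)+\epsilon)-m(I(S;\hat S)-\epsilon)+o(m)}.
\end{align*}
As $\cA_0$ is non-negligible for every $\epsilon$,
\begin{equation}\label{eq:rate}
I(S;\hat S)\le\gamma I(X;Y)\le\gamma C_B .
\end{equation}

\emph{Step 3: Simulating the legitimate user.} Take a test channel
$W_{\check S|S\hat S}$ and a level $D$ with $\E d_E(S,\check S)<D<D_E$. (If
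there is none, $\Rout$ does not restrict $R_L$ and we are done.) After
redefining $W$ on pairs of $P_{S\hat S}$-probability zero, we may assume that it
never outputs a letter of infinite distortion. Pass $(\bS,\hat\bS)$ through
$W^m$ to obtain $\check\bS$. As in Step~1, the event
\[
\cA=\cA_0\cap\bigl\{\hat I(\bS;\check\bS|\hat\bS)\le I(S;\check S|\hat S)+\epsilon,\
d_E(\bS,\check\bS)\le D\bigr\}
\]
is non-negligible. Define
\begin{align*}
\alpha(\by|\bz)&=\max_{\bx}Q^n_{Y|XZ}(\by|\bx,\bz)\,
 1\{\hat I(\bx;\by|\bz)\le I_Q(X;Y|Z)+\epsilon\},\\
\beta(\bt|\hat\bs)&=\max_{\bs}W^m(\bt|\bs,\hat\bs)\,
 1\{\hat I(\bs;\bt|\hat\bs)\le I(S;\check S|\hat S)+\epsilon\}.
\end{align*}
Given $(\bS,K,\bX,\bZ)$, the law of $\bY$ is $Q^n_{Y|XZ}(\cdot|\bX,\bZ)$. Hence
\[
\Pb[\check\bS=\bt,\cA\,|\,\bS=\bs,\bZ=\bz]\le
g(\bt|\bz)\triangleq\sum_{k,\by}\alpha(\by|\bz)\,\beta(\bt|\psi(\by,k)).
\]
The right side does not involve $\bs$. Two applications of \eqref{eq:T2} give,
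uniformly in $\bz$,
\[
\sum_{\bt}g(\bt|\bz)\le\lambda\triangleq
|\cK|\,2^{n(I_Q(X;Y|Z)+\epsilon)+m(I(S;\check S|\hat S)+\epsilon)+o(m)} .
\]
Thus $g(\cdot|\bz)\le\lambda q(\cdot|\bz)$ for a probability distribution
$q(\cdot|\bz)$. For each $\bz$, let $\mathcal L(\bz)$ consist of
$\lceil\lambda\rceil$ independent samples from $q(\cdot|\bz)$. By
Lemma~\ref{lem:sample} with $C=(\bS,\bZ)$ and $B=\check\bS$, this list has an
entry within distortion $D$ of $\bS$ with probability at least $\Pb[\cA]/2$.
Some deterministic list does as well, so \eqref{eq:diag} forces
$R_L\le\limsup\frac1m\log\lambda$. Letting $\epsilon\to0$ and optimizing over
$W$, we get
\[
R_L\le R_K+\gamma I_Q(X;Y|Z)+R_{S|\hat S}(D_E).
\]
The pair $(P_{S\hat S},P_X)$ was chosen before $Q$, so we may minimize over $Q$.
By \eqref{eq:rate}, $\min_QI_Q(X;Y|Z)\le\Gamma_2(I(S;\hat S)/\gamma)$.

\emph{Step 4: Ignoring the channel.} Take $W_{\check S|S}$ with
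$\E d_E(S,\check S)<D<D_E$. Repeat Step~3 with
$\cA=\{\hat I(\bS;\check\bS)\le I(S;\check S)+\epsilon,\ d_E(\bS,\check\bS)\le D\}$
and
$g(\bt)=\max_{\bs}W^m(\bt|\bs)1\{\hat I(\bs;\bt)\le I(S;\check S)+\epsilon\}$.
This gives $R_L\le R_S(D_E)$. Hence the tuple lies in
$\Rout$.\hfill$\blacksquare$

\section{Proof of the Inner Bound $\Rsep$ of Theorem~\ref{thm:lossy}}
\label{app:inner}

\subsection{Strict rate constraint}

\begin{prop}\label{prop:inner}
Let $P_{\hat S|S}$ and $U\to V\to X\to YZ$ satisfy
$I_0\triangleq I(S;\hat S)<\gamma I(V;Y)$, and put $\Gamma=I(V;Y|U)-I(V;Z|U)$.
Then $\cR$ contains every tuple with $D_B\ge\E d_B(S,\hat S)$ and
$R_L\le\min\{R_K+\gamma\Gamma+R_{S|\hat S}(D_E),\,R_S(D_E)\}$.
\end{prop}
\begin{IEEEproof}
Fix real numbers $D<D_E$, $r_0<R_S(D_E)$, $r_1<R_{S|\hat S}(D_E)$ and
\begin{equation}\label{eq:R}
R<\min\{r_0,\ R_K+\gamma\Gamma+r_1\}.
\end{equation}
It suffices to achieve $(R_K,R,D_B+\epsilon,D)$ for all small $\epsilon>0$. Let
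$\cT$ be the set of $\delta$-typical pairs for $P_{S\hat S}$. Choose $\delta$ so
small that every $(\bs,\hat\bs)\in\cT$ satisfies
\begin{equation}\label{eq:typ}
d_B(\bs,\hat\bs)\le D_B+\epsilon,\qquad
2^{m(I_0-\epsilon)}\le P^m_{S|\hat S}(\bs|\hat\bs)/P_S^m(\bs)\le2^{m(I_0+\epsilon)},
\end{equation}
and, by Lemma~\ref{lem:cont}, also $\hat I(\bt;\bs)\ge r_0$ and
$\hat I(\bt;\bs|\hat\bs)\ge r_1$ whenever $d_E(\bs,\bt)\le D$. Define
\[
\xi_{\bt}(\hat\bs)=\sum_{\bs}P^m_{S|\hat S}(\bs|\hat\bs)\,
1\{(\bs,\hat\bs)\in\cT,\ d_E(\bs,\bt)\le D\}.
\]
Then \eqref{eq:T1}, with and without conditioning, gives for all $\bt$
\begin{equation}\label{eq:xi}
\max_{\hat\bs}\xi_{\bt}(\hat\bs)\le2^{-mr_1+o(m)},\qquad
\sum_{\hat\bs}P^m_{\hat S}(\hat\bs)\xi_{\bt}(\hat\bs)\le2^{-mr_0+o(m)}.
\end{equation}

\textbf{Codebook Generation}: Draw $N_0=\lceil2^{n(I(U;Y)-2\epsilon)}\rceil$
cloud centers independently from $P_U^n$. For each center $\bu$, draw
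$N_1=\lceil2^{n(I(V;Y|U)-2\epsilon)}\rceil$ satellites independently from
$P^n_{V|U}(\cdot|\bu)$. Number the $N=N_0N_1$ center-satellite pairs as
$(\bu_j,\bv_j)$. Let $|\cK|=\lfloor2^{mR_K}\rfloor$. For every $j$ and every key
$k$, independently draw a source codeword $\hat\bs_{jk}$ from $P^m_{\hat S}$.
Put $M=\lceil2^{m(I_0+2\epsilon)}\rceil$. For small $\epsilon$ and large $m$ we
have $M\le N$.

\textbf{Encoder}: Choose a uniformly random $M$-element subset of
$\{1,\dots,N\}$. Let $J$ be its least element with $(\bS,\hat\bs_{JK})\in\cT$.
If there is none, an event we call $\mathcal E_1$, let $J=1$. Generate $\bX$
from $P^n_{X|V}(\cdot|\bv_J)$.

\textbf{Decoder}: If a unique $j$ satisfies
$\hat I(\bY;\bv_j)\ge I(V;Y)-\epsilon$ and
$\hat I(\bY;\bv_j|\bu_j)\ge I(V;Y|U)-\epsilon$, output $\hat\bs_{jK}$. Otherwise
output any fixed sequence.

\textbf{Reliability}: Average over the codebooks. By \eqref{eq:typ} and
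Lemma~\ref{lem:sample}, with $(C,B)\sim P^m_{S\hat S}$,
$\cA=\{(C,B)\in\cT\}$, $q=P^m_{\hat S}$ and $\lambda=2^{m(I_0+\epsilon)}$, we
have $\Pb[\mathcal E_1]\to0$. The index $J$ is independent of the channel
codebook, so $(\bu_J,\bv_J,\bY,\bZ)$ is i.i.d.\ $P_{UVYZ}$. Hence $J$ passes the
decoder's tests with probability tending to one, and the event
\[
\mathcal E_2=\{\hat I(\bv_J;\bZ|\bu_J)>I(V;Z|U)+\epsilon\}
\]
has vanishing probability. By \eqref{eq:T1}, some other index, in the same cloud
or in a different one, passes the tests with probability at most
\[
(N_1-1)2^{-n(I(V;Y|U)-\epsilon)+o(n)}+(N_0-1)N_12^{-n(I(V;Y)-\epsilon)+o(n)}
\le2^{-n\epsilon+o(n)} .
\]
So $\E p_B(D_B+\epsilon)\to0$.

\textbf{Secrecy}: Fix the codebooks, and let
$w_j(\bz)=P^n_{Z|V}(\bz|\bv_j)1\{\hat I(\bv_j;\bz|\bu_j)\le I(V;Z|U)+\epsilon\}$.
Applying \eqref{eq:T2} to each cloud shows that \emph{every} channel codebook
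satisfies
\begin{equation}\label{eq:leak}
\sum_{\bz}\max_jw_j(\bz)\le N_02^{n(I(V;Z|U)+\epsilon)+o(n)}
\le N2^{-n(\Gamma-3\epsilon)+o(n)}.
\end{equation}
Outside $\mathcal E_1$, the encoder can select $j$ only if its codeword is
typical with the source and $j$ lies in the random subset. The latter has
probability $M/N$. Hence
\[
\Pb[\bS=\bs,K=k,J=j,\bZ=\bz,\mathcal E_1^c\cap\mathcal E_2^c]\le
\frac{M P_S^m(\bs)}{N|\cK|}\,1\{(\bs,\hat\bs_{jk})\in\cT\}\,w_j(\bz).
\]
On $\cT$, \eqref{eq:typ} gives
$MP^m_S(\bs)\le2^{3m\epsilon+1}P^m_{S|\hat S}(\bs|\hat\bs_{jk})$. A union bound
over the list now yields
\begin{equation}\label{eq:union}
p_E(R,D)\le\Pb[\mathcal E_1\cup\mathcal E_2]+
\frac{2^{m(R+3\epsilon)+1}}{N|\cK|}\sum_{\bz}\max_{\bt}
\sum_{j,k}w_j(\bz)\,\xi_{\bt}(\hat\bs_{jk}).
\end{equation}
Keep the channel codebook fixed and average over the source codebook. The terms
of the inner sum are independent, so Lemma~\ref{lem:max} and \eqref{eq:xi} give
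\[
\E\max_{\bt}\sum_{j,k}w_j(\bz)\xi_{\bt}(\hat\bs_{jk})\le
2^{-mr_0+o(m)}|\cK|\sum_jw_j(\bz)+2^{-mr_1+o(m)}\max_jw_j(\bz),
\]
where the factor $\ln|\check{\mathcal S}^m|$ is absorbed into $2^{o(m)}$. Sum
over $\bz$, using $\sum_{\bz,j}w_j(\bz)\le N$ and \eqref{eq:leak}. Averaged over
both codebooks, \eqref{eq:union} becomes
\[
\E p_E(R,D)\le o(1)+2^{m(R+3\epsilon)+o(m)}
\Bigl(2^{-mr_0}+2^{-m(R_K+\gamma\Gamma+r_1-3\gamma\epsilon)}\Bigr).
\]
By \eqref{eq:R} this tends to zero when $\epsilon$ is small. Hence some sequence
of codebooks has $p_B(D_B+\epsilon)+p_E(R,D)\to0$.
\end{IEEEproof}

\subsection{Equality in the rate constraint}

Take a tuple in $\Rsep$, its $P_{\hat S|S}$, and $(U,V,X)$ attaining
$\Gamma_1(I_0/\gamma)$. Only the case $I_0=\gamma I(V;Y)$ remains.

If $I_0=0$, some constant reproduction has expected distortion at most $D_B$.
Use it in a code with $m=1$ and constant channel input. Then $Z^n$ is
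independent of $S$, so $R_{S|Z^n}(D_E)=R_S(D_E)$ and the tuple lies in $\Runc$.

If $I_0>0$, replace $\hat S$ by $\hat s_0$ with probability $\theta>0$. By
convexity the mutual information drops to at most $(1-\theta)I_0$, and the
expected distortion rises by $O(\theta)$. Fix $D<D_E$ and
$r_1<R_{S|\hat S}(D_E)$. For small $\theta$, Lemma~\ref{lem:cont} shows that the
new conditional rate-distortion function is at least $r_1$ at $D$.
Proposition~\ref{prop:inner} then gives
\[
\bigl(R_K,\ \min\{R_L,R_K+\gamma\Gamma+r_1\},\ D_B+O(\theta),\ D\bigr)\in\cR .
\]
Let $\theta\to0$, and then $D\uparrow D_E$ and
$r_1\uparrow R_{S|\hat S}(D_E)$. Since $\cR$ is closed,
$\Rsep\subseteq\cR$.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:gauss}}\label{app:gauss}

Densities are denoted by $f$. Single-letter channel densities refer to the input
$X\sim\mathcal N(0,P)$.

\subsection{Converse}

The stated conditions are closed in $\{D_E>0\}$, so we may take an achievable
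tuple. Two classical facts, in their excess-distortion form (see, e.g.,
\cite{KV}), give two of them. Distortion below $N_S2^{-2\gamma C_B}$ cannot be
attained over this channel. Also, a fixed list of any rate above
$\frac12\log^+(N_S/D_E)$ can attain distortion $D_E$.

For the third condition we again choose the coupling. If $N_E\le N_B$, let $Y$
be $Z$ plus independent noise, so that the law of $\bY$ given $(\bX,\bZ)$ is
$q(\cdot|\bZ)\triangleq P^n_{Y|Z}(\cdot|\bZ)$. If $N_E>N_B$, let $Z$ be $Y$ plus
independent noise. The law of $\bY$ given $(\bx,\bz)$ then has density
\[
L=\frac{f^n_{Y|X}(\by|\bx)\,f^n_Z(\bz)}{f^n_Y(\by)\,f^n_{Z|X}(\bz|\bx)}
\]
with respect to $q(\cdot|\bz)\triangleq f^n_{Y|Z}(\cdot|\bz)$. Given an input
with $\|\bx\|^2=np$, the variable $\frac1n\log L$ has mean
\[
\Gamma+\frac{\log e}{2}\Bigl(\frac1{P+N_B}-\frac1{P+N_E}\Bigr)(p-P)
\]
and variance $O(1/n)$, uniformly for bounded $p$. Put $L=1$ in the first case.
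By the power constraint, in both cases the event
$\cA=\{L\le2^{n(\Gamma+\epsilon)},\ d_B(\bS,\hat\bS)\le D_B\}$ has probability
tending to one.

Let $\lambda=|\cK|2^{n(\Gamma+\epsilon)}$. The wiretapper draws
$\lceil\lambda\rceil$ independent pairs $(\bY',K')$, with
$\bY'\sim q(\cdot|\bZ)$ and $K'$ uniform. By Lemma~\ref{lem:sample} with
$C=(\bS,\bZ)$ and $B=(\bY,K)$, for large $m$ some $\psi(\bY',K')$ is within
distance $\sqrt{mD_B}$ of $\bS$ with probability at least $1/2$. Rogers
\cite{Rogers} showed that a ball of fixed radius $\rho>1$ in $\mathbb R^m$ can
be covered by $\rho^m2^{o(m)}$ unit balls. Replace each $\psi(\bY',K')$ by the
centers of $2^{\frac m2\log^+(D_B/D_E)+o(m)}$ balls of radius $\sqrt{mD_E}$ that
cover the ball of radius $\sqrt{mD_B}$ around it. Letting $\epsilon\to0$ gives
$R_L\le R_K+\gamma\Gamma+\frac12\log^+(D_B/D_E)$.

\subsection{Achievability}

By closure and monotonicity in $D_B$, we may assume
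$N_S2^{-2\gamma C_B}<D_B<N_S$. Let $S$ be a Gaussian $\hat S$ plus independent
noise of variance $D_B$, so that $I_0<\gamma C_B$. Fix $0<D'<D<D_E$, and put
$r_0=\frac12\log^+(N_S/D_E)$ and $r_1=\frac12\log^+(D_B/D_E)$. The proof of
Proposition~\ref{prop:inner} applies with densities and integrals, after three
changes.

\emph{1) The typical set.} Let $\cT$ consist of the pairs that satisfy
\eqref{eq:typ} and for which $\|\bs\|^2/(mN_S)$ and
$\|\bs-\hat\bs\|^2/(mD_B)$ are within $\delta$ of $1$, where
$e^\delta D\le D_E$. Its probability tends to one. On $\cT$,
\[
f^m_{S|\hat S}(\bs|\hat\bs)\le(2\pi e^{1-\delta}D_B)^{-m/2},\qquad
f_S^m(\bs)\le(2\pi e^{1-\delta}N_S)^{-m/2}.
\]
A ball of radius $\sqrt{mD}$ has volume at most $(2\pi eD)^{m/2}$. Together with
$\xi_{\bt}\le1$, this gives \eqref{eq:xi}.

\emph{2) The channel code.} Draw $N=\lceil2^{n(C_B-2\epsilon)}\rceil$ codewords
$\bx_j$ with i.i.d.\ $\mathcal N(0,P)$ entries, and send $\bx_J$. By Shannon's
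random coding theorem, the decoding error averaged over codebooks vanishes. So
does $\Pb[\|\bX\|^2>nP+n^{2/3}]$, which we add to the quantity minimized when
choosing the codebooks. Let
\[
w_j(\bz)=f^n_{Z|X}(\bz|\bx_j)\,
1\{f^n_{Z|X}(\bz|\bx_j)\le2^{n(C_E+\epsilon)}f_Z^n(\bz)\},
\]
and let $\mathcal E_2$ be the event that this indicator is zero at $(J,\bZ)$.
Then $\Pb[\mathcal E_2]\to0$ by the law of large numbers. In place of
\eqref{eq:leak} we have
$\int\max_jw_j\le\min\{N,2^{n(C_E+\epsilon)}\}\le N2^{-n(\Gamma-3\epsilon)}$.

\emph{3) The set of guesses.} On $\cT$, a guess within distortion $D'$ of the
source has norm $O(\sqrt m)$. Round such guesses to $m^{-1}\mathbb Z^m$. For
large $m$ they remain within distortion $D$, and they lie in a fixed set
$\mathcal F$ with $\ln|\mathcal F|=O(m\log m)$. So \eqref{eq:union} holds for
$p_E(R,D')$ with the maximum taken over $\mathcal F$, and $\ln|\mathcal F|$ is
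again absorbed into $2^{o(m)}$.

Thus $(R_K,R,D_B+\epsilon,D')$ is achievable for every $R$ satisfying
\eqref{eq:R}. Taking the closure completes the proof.\hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{Shannon} C.~E. Shannon, ``Communication theory of secrecy systems,''
\emph{Bell Syst. Tech. J.}, vol.~28, no.~4, pp.~656--715, 1949.

\bibitem{Yamamoto} H.~Yamamoto, ``Rate-distortion theory for the Shannon cipher
system,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, no.~3, pp.~827--835, 1997.

\bibitem{SC} C.~Schieler and P.~Cuff, ``The henchman problem: Measuring secrecy
by the minimum distortion in a list,'' \emph{IEEE Trans. Inf. Theory}, vol.~62,
no.~6, pp.~3436--3450, 2016. arXiv:1410.2881.

\bibitem{YLL} L.~Yu, H.~Li, and W.~Li, ``Source-channel secrecy for Shannon
cipher system,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.
arXiv:1601.04396.

\bibitem{YLL2} L.~Yu, H.~Li, and W.~Li, ``Joint source-channel secrecy using
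uncoded schemes: Towards secure source broadcast,'' arXiv:1607.07040.

\bibitem{WM} N.~Weinberger and N.~Merhav, ``A large deviations approach to
secure lossy compression,'' arXiv:1504.05756.

\bibitem{IW} I.~Issa and A.~B. Wagner, ``Measuring secrecy by the probability of
a successful guess,'' arXiv:1507.02342.

\bibitem{CK} I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with
confidential messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3,
pp.~339--348, 1978.

\bibitem{IWK} I.~Issa, A.~B. Wagner, and S.~Kamath, ``An operational approach to
information leakage,'' arXiv:1807.07878.

\bibitem{MC} N.~Merhav and A.~Cohen, ``Universal randomized guessing with
application to asynchronous decentralized brute-force attacks,''
arXiv:1811.04363.

\bibitem{HTW} M.~Hayashi, H.~Tyagi, and S.~Watanabe, ``Strong converse for a
degraded wiretap channel via active hypothesis testing,'' arXiv:1410.0443.

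\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration
Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press,
2013.

\bibitem{KV} V.~Kostina and S.~Verd\'u, ``Lossy joint source-channel coding in
the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~5,
pp.~2545--2575, 2013.

\bibitem{Rogers} C.~A. Rogers, ``Covering a sphere with spheres,''
\emph{Mathematika}, vol.~10, no.~2, pp.~157--164, 1963.

\end{thebibliography}
\end{document}
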